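\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal N_g}
\newcommand{\Y}{\Sigma\times\mathbb S^1}
\newcommand{\Spz}{\mathrm{Sp}(2g,\mathbb Z)}
\newcommand{\Dws}{D^{(w,\Sigma)}}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The Floer cohomology ring from genus two]
{The Floer cohomology ring of $\Y$ from coverings of a genus two surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's presentation of the instanton Floer
cohomology ring $HF^*(\Y)$, for every genus $g\geq 1$. The only Donaldson
invariants of positive energy that have to be evaluated are three numbers,
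attached to one surface of genus two. The cyclic coverings of that surface
then determine the relations in all genera.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a closed connected oriented surface $\Sigma=\Sigma_g$ of genus $g\geq1$.
Two rings are attached to it, both taken with complex coefficients.

\begin{itemize}
\item $H^*(\M)$ is the cohomology of the moduli space of stable bundles on
$\Sigma$ of rank two and fixed odd determinant. The space $\M$ is a closed
oriented manifold of real dimension $6g-6$.
\item $HF^*_g=HF^*(\Y)$ is the $\ZZ/4\ZZ$-graded instanton Floer cohomology
for the $SO(3)$-bundle whose $w_2$ is dual to the circle factor. We identify
it with Floer homology by duality. The product of $\Sigma$ with a pair of
pants defines its multiplication.
\end{itemize}

\begin{thm}[\cite{DS}, \cite{Floer}]
\label{thm:dim}
$\dim HF_g^*=\dim H^*(\M)$.
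\end{thm}

The ring $H^*(\M)$ has generators whose relations obey a recursion in the
genus \cite{KN}, \cite{ST}. Mu\~noz \cite[theorem 16]{ring} proved that
$HF_g^*$ has the same presentation, except that the generator $\beta$ of
degree four is replaced by $\beta+(-1)^r8$ in step $r$ of the recursion. The
eigenvalues that result from this are the basis of sutured instanton
homology \cite{sutures}.

The proof in \cite{ring} starts with the part of $HF_g^*$ fixed by the mapping
class group, and finds a recursion with two unknown constants in each genus.
To evaluate them it needs a new four-manifold for each genus, a fibre sum of
two blown-up elliptic surfaces. The Donaldson series of these manifolds come
from a separate paper \cite{gluing}, which rests on the structure theorem of
Kronheimer and Mrowka \cite{KM}. Later work also takes gauge-theoretic
calculations in every genus as input. Lozano and Mari\~no \cite{LM} recover
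the relations from a physical calculation of the invariants of
$\Sigma_g\times\CP^1$. Daemi, Iida and Scaduto \cite{DIS}, in rank three,
find part of the spectrum by comparing a dimension count with eigenvalues
previously constructed for each genus.

Here we prove the full presentation (theorem~\ref{thm:main}) with a
calculation in genus two only. There are two steps. First, treating all the
primitive components of $HF_g^*$ together, we see from degrees alone that the
whole ring is given by shifting $\beta$ to $\beta+c_r$, for a single sequence
of constants $c_r$ (proposition~\ref{prop:shape}). Second, the $n$-fold cyclic
covering of $\Sigma_2$ has genus $n+1$ and embeds in $\Sigma_2\times\CC$. For
odd $n$ this gives a ring homomorphism $HF^*_{n+1}\to HF^*_2$ which multiplies
the generator $\alpha$ of degree two by $n$. One character of $HF_2^*$
therefore supplies all the roots of the recursively defined relations on a
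line, and the $c_r$ are read off from the resulting factorization
(proposition~\ref{prop:constants}). The character comes from the lowest
invariants of the $K3$ surface, blown up twice.

Apart from those invariants, we quote only the background that \cite{ring}
also starts from: the inequality $\leq$ in theorem~\ref{thm:dim}, the ring
$H^*(\M)$ (proposition~\ref{prop:classical}), and the formal properties of
Donaldson invariants (proposition~\ref{prop:gauge}). Several ideas are
borrowed, and are proved again below. Lemma~\ref{lem:leading} is a form of
Mu\~noz's pairing argument, and the case $n=1$ of lemma~\ref{lem:map} is his
handle argument \cite[sections 3 and 4]{ring}. Deducing a recursion from
nested ideals is due to Siebert and Tian (see \cite[section 4]{ring}). The
ideals of the primitive components in a fixed genus were used for quantum
cohomology in \cite{quantum}. Embedding a cyclic covering in a tubular
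neighbourhood is a familiar device in the minimal genus problem, but we know
of no earlier use of it to calculate this ring.

\section{Relations in $H^*(\M)$}
\label{sec:classical}

For a connected manifold $X$ put
$\bA(X)=\mathrm{Sym}^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)$, with
$H_i(X)$ in degree $4-i$, and let $x$ be the class of a point. Then
$$
  \bA_g:=\bA(\Sigma_g)=\CC[\alpha,\beta]\otimes\Lambda^*H^3,
  \qquad \alpha=2[\Sigma],\quad \beta=-4x,
$$
where $H^3$ stands for $H_1(\Sigma)$. Choose a symplectic basis
$\psi_1,\dots,\psi_{2g}$ of $H_1(\Sigma;\ZZ)$, with $\psi_i\cdot\psi_{i+g}=1$,
and put $\gamma=-2\sum_{i=1}^g\psi_i\psi_{i+g}$. We write
$P=\CC[\alpha,\beta,\gamma]$ for the free polynomial ring on variables of
degrees $2$, $4$, $6$. It maps to every $\bA_g$, and we suppress this map from
the notation.

For $0\leq k\leq g$, the primitive part $\Lambda_0^kH^3$ is the kernel of
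$\gamma^{g-k+1}$ on $\Lambda^kH^3$. It contains every product of $k$ of the
elements $\psi_1,\dots,\psi_g$. The $\Lambda_0^kH^3$ are irreducible and
pairwise non-isomorphic representations of $\mathrm{Sp}(2g,\CC)$, hence of its
Zariski dense subgroup $\Spz$. Multiplication gives the Lefschetz
decomposition
\begin{equation}
\label{eqn:lefschetz}
  \bA_g=\bigoplus_{k=0}^g\Lambda_0^kH^3\otimes P/(\gamma^{g-k+1}).
\end{equation}

The \emph{leading form} of a non-zero element of $\bA_g$ or $P$ is its
homogeneous part of highest degree. For a subspace $K$, let $\gr K$ be the span
of the leading forms of its elements. It has the same codimension as $K$.

\begin{lem}
\label{lem:algebra}
Let $K\subset\bA_g$ be an $\Spz$-invariant ideal. For $0\leq r\leq g$ define
the ideal $K(r)=\{f\in P:\psi_1\cdots\psi_{g-r}f\in K\}$. Then
$$
  K=\bigoplus_{k=0}^g\Lambda_0^kH^3\cdot K(g-k),\qquad (\gr K)(r)=\gr(K(r)),
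$$
and $\gamma K(r-1)\subset K(r)\subset K(r-1)$ for $1\leq r\leq g$.
\end{lem}

\begin{proof}
The first equality is Schur's lemma applied to \eqref{eqn:lefschetz}. The
second follows from it, because \eqref{eqn:lefschetz} respects degrees. The
inclusion $K(r)\subset K(r-1)$ holds since $K$ is an ideal. Finally, if
$f\in K(r-1)$ and $k=g-r$, then $\Lambda_0^{k+1}H^3\cdot f\subset K$, so
\[
  \psi_1\cdots\psi_k\,\gamma f
  =-2\sum_{i=k+1}^g(\psi_1\cdots\psi_k\psi_i\,f)\,\psi_{i+g}\in K.\qedhere
\]
\end{proof}

Slant product with $-\frac14p_1$ of the universal $SO(3)$-bundle on
$\Sigma\times\M$ defines an $\Spz$-equivariant homomorphism of graded rings
$\mu:\bA_g\to H^*(\M)$. Let $L_g$ be its kernel. Define $q_r\in P$,
homogeneous of degree $2r$, by $q_0=1$ and
\begin{equation}
\label{eqn:q}
  q_{r+1}=\alpha q_r+r^2\beta q_{r-1}+2r(r-1)\gamma q_{r-2},\qquad r\geq0.
\end{equation}
Here and below, terms with a negative index are omitted.

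\begin{prop}[{\cite[section 3]{KN}, see also \cite{ST}}]
\label{prop:classical}
The map $\mu$ is onto, and $L_g(r)=(q_r,q_{r+1},q_{r+2})$ for $0\leq r\leq g$.
\end{prop}

\section{Relations in $HF_g^*$}
\label{sec:floer}

Let $X$ be a closed oriented four-manifold with a homology orientation. We
identify $H^2(X;\ZZ)$ with $H_2(X;\ZZ)$ and write $D_X^w:\bA(X)\to\CC$ for the
Donaldson invariant, with the conventions of \cite{KM}. It is supported in
degrees $-2w^2-3(1-b_1+b^+)$ modulo $8$, and $D_X^{w+2a}=(-1)^{a^2}D_X^w$. If
$\Sigma\subset X$ is an embedded surface with $\Sigma\cdot\Sigma=0$ and
$w\cdot\Sigma$ odd, put
$$
  \Dws_X=D_X^w+D_X^{w+\Sigma}.
$$
The only manifolds with $b^+=1$ that we use are the products
$\Sigma_g\times\CP^1$. For these, $\Dws_X$ is taken in the chamber whose
closure contains the ray through the class of the embedded surface.

Let $\phi:\bA_g\to HF_g^*$ be the relative invariant of $\Sigma\times D^2$,
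with $w$ dual to the disc, and put $K_g=\ker\phi$. Let $D_g:\bA_g\to\CC$ be the
restriction of $\Dws_{\Sigma\times\CP^1}$ with $w=[\CP^1]$. The following facts
are standard. They are collected in the present conventions in
\cite[section 2]{gluing}, apart from (a), which is the gluing law for two discs
attached to a pair of pants.

\begin{prop}[\cite{BD}, \cite{Don1}, \cite{Don2}]
\label{prop:gauge}
\leavevmode
\begin{enumerate}
\item[(a)] $\phi$ is a ring homomorphism.
\item[(b)] For $(X,\Sigma,w)$ as above, with $\Sigma$ of genus $g$, the
composition of $\bA_g\to\bA(X)$ with $\Dws_X$ is obtained by pairing $\phi$
with the relative invariant of the complement of $\Sigma$. In particular it
vanishes on $K_g$.
\item[(c)] $D_g$ is $\Spz$-invariant and is supported in the degrees
$6g-6+4j$, $j\geq0$. In degree $6g-6$, where the moduli space consists of flat
connections and equals $\M$, we have $D_g(z)=\pm\langle\mu(z),[\M]\rangle$.
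\end{enumerate}
\end{prop}

\begin{lem}
\label{lem:leading}
The map $\phi$ is onto, $\gr K_g=L_g$, and
$$
  K_g=\{z\in\bA_g: D_g(zu)=0\text{ for all }u\in\bA_g\}.
$$
In particular, $K_g$ is $\Spz$-invariant and $\ZZ/4\ZZ$-graded.
\end{lem}

\begin{proof}
Call the right hand side $K'$. By (a) and (b), $K_g\subset K'$. Let $z\in K'$
have leading form $\bar z$, of degree $d$. For $u$ homogeneous of degree
$6g-6-d$, (c) gives $\langle\mu(\bar zu),[\M]\rangle=\pm D_g(zu)=0$. As $\mu$
is onto, Poincar\'e duality gives $\bar z\in L_g$. So $\gr K'\subset L_g$, and
$$
  \dim H^*(\M)=\dim\bA_g/L_g\leq\dim\bA_g/K'\leq\dim\bA_g/K_g\leq\dim HF_g^*.
$$
By theorem~\ref{thm:dim} these are all equalities, which proves the first
sentence. The second follows from (c).
\end{proof}

\begin{lem}
\label{lem:map}
Suppose that $\Sigma_h$ is embedded in $X=\Sigma_g\times\CP^1$ in the class
$n[\Sigma_g]$, with $n$ positive and odd. Let $p:\Sigma_h\to\Sigma_g$ be the
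projection. Then $p_*:\bA_h\to\bA_g$ maps $K_h$ into $K_g$.
\end{lem}

\begin{proof}
Take $w=[\CP^1]$. We have $\Sigma_h\cdot\Sigma_h=0$ and $w\cdot\Sigma_h=n$.
The two surfaces define the same chamber, and
$D_X^{w+n\Sigma_g}=D_X^{w+\Sigma_g}$ because $\frac{n-1}2[\Sigma_g]$ has square
zero. So $D_X^{(w,\Sigma_h)}=D_X^{(w,\Sigma_g)}$, and (b) says that
$D_g\circ p_*$ vanishes on $K_h$. For $z\in K_h$ and $u\in\bA_h$ this gives
$D_g(p_*z\cdot p_*u)=0$. Since $p$ has non-zero degree, $p_*$ is onto. Thus
$p_*z\in K_g$ by lemma~\ref{lem:leading}.
\end{proof}

\section{A presentation for $HF_g^*$}
\label{sec:presentation}

By lemmas~\ref{lem:algebra} and~\ref{lem:leading}, the ring $HF_g^*$ is
determined by the $\ZZ/4\ZZ$-graded ideals $J_{g,r}=K_g(r)\subset P$, where
$0\leq r\leq g$. They satisfy
\begin{gather}
  \gr J_{g,r}=(q_r,q_{r+1},q_{r+2}), \label{eqn:gr}\\
  \gamma J_{g,r-1}\subset J_{g,r}\subset J_{g,r-1}\qquad(r\geq1),
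  \label{eqn:nested}\\
  J_{g+1,r+1}\subset J_{g,r}. \label{eqn:handle}
\end{gather}
The first two lines come from those lemmas and
proposition~\ref{prop:classical}. For the third, add a small trivial handle to
$\Sigma_g$ inside $\Sigma_g\times\CP^1$ and apply lemma~\ref{lem:map} with
$n=1$. The map $p_*$ kills the last symplectic pair and preserves $\alpha$,
$\beta$ and the first $g$ pairs. So it sends $\psi_1\cdots\psi_{g-r}f$ to the
element of the same name, for every $f\in P$.

\begin{prop}
\label{prop:shape}
There are constants $c_1,c_2,\ldots\in\CC$, independent of $g$, such that the
polynomials defined by $\zeta_0=1$ and
\begin{equation}
\label{eqn:zeta}
  \zeta_{r+1}=\alpha\zeta_r+r^2(\beta+c_r)\zeta_{r-1}+2r(r-1)\gamma\zeta_{r-2},
  \qquad r\geq0,
\end{equation}
satisfy $J_{g,r}=(\zeta_r,\zeta_{r+1},\zeta_{r+2})$ for all $g\geq1$ and
$0\leq r\leq g$. This ideal contains $\zeta_s$ for every $s\geq r$.
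\end{prop}

\begin{proof}
By \eqref{eqn:gr}, the elements of $J_{g,r}$ of degree at most $2r$ are the
scalar multiples of a single polynomial $\zeta_{g,r}$ with leading form $q_r$.
Because of the grading, its other terms have degrees $2r-4,2r-8,\dots$. In
particular $\zeta_{g,0}=1$ and $\zeta_{g,1}=\alpha$.

For $1\leq r\leq g$, the difference $\zeta_{g+1,r}-\zeta_{g,r}$ lies in
$J_{g,r-1}$, by \eqref{eqn:handle} and \eqref{eqn:nested}. Its degree is at
most $2r-4<2(r-1)$, so it is zero. We may therefore write
$\zeta_r=\zeta_{g,r}$. For $s\geq r$, \eqref{eqn:handle} gives
$\zeta_s\in J_{g+s-r,s}\subset J_{g,r}$. The leading forms of
$\zeta_r,\zeta_{r+1},\zeta_{r+2}$ generate $\gr J_{g,r}$, so these three
polynomials generate $J_{g,r}$, by induction on the degree.

Finally let $r\geq1$ and choose $g\geq r$. The polynomial
$$
  \zeta_{r+1}-\alpha\zeta_r-r^2\beta\zeta_{r-1}-2r(r-1)\gamma\zeta_{r-2}
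$$
lies in $J_{g,r-1}$, where \eqref{eqn:nested} is used for the last term. Its
part of degree $2r+2$ vanishes by \eqref{eqn:q}, so its degree is at most
$2r-2$. Hence it is a scalar multiple of $\zeta_{r-1}$, and we call the scalar
$r^2c_r$.
\end{proof}

We now make the one calculation that is needed. Let $S$ be a $K3$ surface
which is a double cover of $\CP^2$ branched over a smooth sextic. The preimage
$C$ of a general line has genus two and $C\cdot C=2$. We use the values
\begin{equation}
\label{eqn:K3}
  D_S^0(C^2)=2,\qquad D_S^0(x)=2,\qquad D_S^C(1)=-1,
\end{equation}
which are lowest coefficients of the well-known series
$D_S^w((1+\frac x2)e^h)=(-1)^{w^2/2}e^{h\cdot h/2}$ (see \cite{KM}). We also
use the first terms of the blow-up formula \cite[section 2]{FS}. If $Z$ is
simply connected with $b^+>1$, and $\hat Z=Z\#\overline{\CP}{}^2$ has
exceptional class $e$, then for $v\in H_2(Z;\ZZ)$ and $z\in\bA(Z)$,
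\begin{equation}
\label{eqn:blowup}
\begin{array}{c|cccc}
 j&0&1&2&3\\ \hline
 D_{\hat Z}^{v}(e^jz)&D_Z^v(z)&0&0&0\\[2pt]
 D_{\hat Z}^{v+e}(e^jz)&0&D_Z^v(z)&0&-D_Z^v(xz)
\end{array}
\end{equation}

\begin{lem}
\label{lem:two}
The ring homomorphism $\chi:\bA_2\to\CC$ given by $\alpha\mapsto4$,
$\beta\mapsto-8$, $\psi_i\mapsto0$ vanishes on $K_2$.
\end{lem}

\begin{proof}
Let $X=S\#2\overline{\CP}{}^2$, with exceptional classes $e_1$, $e_2$. Tubing
$C$ to the two exceptional spheres gives a genus two surface $\Sigma$ in the
class $C-e_1+e_2$, which has square zero. Take $w=e_1$, so that
$w\cdot\Sigma=1$ and $w+\Sigma=C+e_2$. By \eqref{eqn:K3} and
\eqref{eqn:blowup},
\begin{align*}
  D_X^{w+\Sigma}(\Sigma)&=D_S^C(1)=-1,\\
  D_X^w(x\Sigma)&=-D_S^0(x)=-2,\\
  D_X^w(\Sigma^3)&=-3D_S^0(C^2)+D_S^0(x)=-4.
\end{align*}
The invariants $D_X^{w+\Sigma}$ and $D_X^w$ are supported in degrees $2$ and
$6$ modulo $8$ respectively, and $H_1(X)=0$. So the functional $\lambda$ that
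$\Dws_X$ induces on $\bA_2$ has
$$
  \lambda(\alpha)=-2,\qquad\lambda(\alpha\beta)=16,\qquad
  \lambda(\alpha^3)=-32,\qquad\lambda(\gamma)=0.
$$
By proposition~\ref{prop:shape}, $K_2$ contains
$$
  \zeta_2=\alpha^2+\beta+c_1\qquad\text{and}\qquad
  \tfrac14(\zeta_3-\alpha\zeta_2)=\alpha\beta+c_2\alpha+\gamma .
$$
As $\lambda$ vanishes on $K_2$, applying it to $\alpha\zeta_2$ and to the
second element gives $c_1=-8$ and $c_2=8$. It follows that $\chi$ kills
$\zeta_2$ and $\zeta_3$, and then $\zeta_4$ by \eqref{eqn:zeta}. So $\chi$
kills the summand $k=0$ of $K_2$ in lemma~\ref{lem:algebra}. It kills the other
summands because $\chi(\psi_i)=0$.
\end{proof}

\begin{prop}
\label{prop:constants}
$c_r=(-1)^r8$ for all $r\geq1$.
\end{prop}

\begin{proof}
Choose a smooth map $\theta:\Sigma_2\to\mathbb S^1\subset\CC$ which is onto on
fundamental groups. For $n$ positive and odd, the surface
$$
  \{(y,\tau)\in\Sigma_2\times\CC:\tau^n=\theta(y)\}\subset\Sigma_2\times\CP^1
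$$
is a connected unbranched $n$-fold covering of $\Sigma_2$. It has genus $n+1$
and class $n[\Sigma_2]$. By lemmas~\ref{lem:map} and~\ref{lem:two}, the
homomorphism $\chi\circ p_*$ vanishes on $K_{n+1}$. It sends
$(\alpha,\beta,\gamma)$ to $(4n,-8,0)$, and $\zeta_s\in K_{n+1}$ for $s>n$. So
the polynomials $f_s(t)=\zeta_s(t,-8,0)$ satisfy
$$
  f_s(4n)=0\qquad\text{for all odd $n$ with $0<n<s$}.
$$
On the other hand, \eqref{eqn:zeta} gives
\begin{equation}
\label{eqn:f}
  f_{r+1}-tf_r=r^2(c_r-8)f_{r-1}.
\end{equation}
Thus $f_s$ is monic of degree $s$ and $f_s(-t)=(-1)^sf_s(t)$. We have therefore
found all of its roots:
\begin{equation}
\label{eqn:product}
  f_{2m}=\prod_{j=1}^m\bigl(t^2-16(2j-1)^2\bigr),\qquad f_{2m+1}=tf_{2m}.
\end{equation}
So the left hand side of \eqref{eqn:f} is $0$ for even $r$ and $-16r^2f_{r-1}$
for odd $r$. This gives $c_r=8$ and $c_r=-8$ respectively.
\end{proof}

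It remains to put the result in the form stated by Mu\~noz.

\begin{thm}
\label{thm:main}
Define $R_r^1,R_r^2,R_r^3\in\CC[\alpha,\beta,\gamma]$ by
$(R_0^1,R_0^2,R_0^3)=(1,0,0)$ and, for $r\geq0$,
$$
  \left\{\begin{array}{l}
  R_{r+1}^1=\alpha R_r^1+r^2R_r^2,\\[2pt]
  R_{r+1}^2=(\beta+(-1)^{r+1}8)R_r^1+\frac{2r}{r+1}R_r^3,\\[2pt]
  R_{r+1}^3=\gamma R_r^1,
  \end{array}\right.
$$
and let $J_r=(R_r^1,R_r^2,R_r^3)$. For every $g\geq1$, the ring homomorphism
$\phi:\bA_g\to HF^*(\Y)$ is onto, with kernel
$\bigoplus_k\Lambda_0^kH^3\cdot J_{g-k}$. Hence
$$
  HF^*(\Y)=\bigoplus_{k=0}^g\Lambda_0^kH^3\otimes
  \CC[\alpha,\beta,\gamma]/J_{g-k}.
$$
\end{thm}

\begin{proof}
By lemmas~\ref{lem:algebra} and~\ref{lem:leading} and
proposition~\ref{prop:shape}, we need only check that
$J_r=(\zeta_r,\zeta_{r+1},\zeta_{r+2})$. Eliminating $R^2$ and $R^3$ shows that
the $R_r^1$ obey \eqref{eqn:zeta} with $c_r=(-1)^r8$. By
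proposition~\ref{prop:constants}, then,
\begin{align*}
  R_r^1&=\zeta_r,\\
  r^2R_r^2&=\zeta_{r+1}-\alpha\zeta_r,\\
  2r(r+1)R_r^3&=\zeta_{r+2}-\alpha\zeta_{r+1}-(r+1)^2(\beta+c_{r+1})\zeta_r .
\end{align*}
So the two ideals agree for $r\geq1$. For $r=0$ both are the unit ideal.
\end{proof}

\section{Eigenvalues on $HF^*(\Y)$}
\label{sec:spectrum}

The factorization \eqref{eqn:product} already contains half of the spectrum
found in \cite[proposition 20]{ring}. We add the other half for completeness.

\begin{cor}
The simultaneous eigenvalues of $(\alpha,\beta,\gamma)$ on $HF_g^*$, and on its
invariant part $P/J_g$, are $(4n,-8,0)$ for odd $n$ and $(4n\sqrt{-1},8,0)$ for
even $n$, where $|n|\leq g-1$.
\end{cor}

\begin{proof}
Since $J_g\subset J_{g-k}$, the eigenvalues are in both cases the common zeros
of $J_g$. These have $\gamma=0$, as $\gamma^{g+1}\in J_g$. On the plane
$\gamma=0$, \eqref{eqn:zeta} reduces the equations to $\zeta_g=\zeta_{g+1}=0$.
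If $\beta\neq\pm8$, running \eqref{eqn:zeta} backwards would give $\zeta_0=0$,
which is false. For $\beta=-8$, \eqref{eqn:product} gives the solutions with
$n$ odd. For $\beta=8$, \eqref{eqn:zeta} gives
$$
  \zeta_{2m+1}=\alpha\prod_{j=1}^m\bigl(\alpha^2+16(2j)^2\bigr),\qquad
  \zeta_{2m+2}=\alpha\zeta_{2m+1},
$$
and hence the solutions with $n$ even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} P. J. Braam and S. K. Donaldson, \emph{Floer's work on instanton
homology, knots and surgery}, The Floer memorial volume, Progr. Math.
\textbf{133}, Birkh\"auser, 1995, 195--256.

\bibitem{DIS} A. Daemi, N. Iida and C. Scaduto, \emph{Rank three instantons,
representations and sutures}, arXiv:2402.10448.

\bibitem{Don1} S. K. Donaldson, \emph{Floer homology and algebraic geometry},
Vector bundles in algebraic geometry, London Math. Soc. Lecture Note Ser.
\textbf{208}, Cambridge Univ. Press, 1995, 119--138.

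\bibitem{Don2} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge Tracts in Math. \textbf{147}, Cambridge Univ. Press, 2002.

\bibitem{DS} S. Dostoglou and D. A. Salamon, \emph{Self-dual instantons and
holomorphic curves}, Ann. of Math. \textbf{139} (1994), 581--640.

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{The blowup formula for
Donaldson invariants}, Ann. of Math. \textbf{143} (1996), 529--546;
arXiv:alg-geom/9405002.

\bibitem{Floer} A. Floer, \emph{Symplectic fixed points and holomorphic
spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

\bibitem{KN} A. D. King and P. E. Newstead, \emph{On the cohomology ring of the
moduli space of rank 2 vector bundles on a curve}, Topology \textbf{37} (1998),
407--418; arXiv:alg-geom/9502018.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Embedded surfaces and the
structure of Donaldson's polynomial invariants}, J. Differential Geom.
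\textbf{41} (1995), 573--734.

\bibitem{sutures} P. B. Kronheimer and T. S. Mrowka, \emph{Knots, sutures, and
excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem{LM} C. Lozano and M. Mari\~no, \emph{Donaldson invariants of product
ruled surfaces and two-dimensional gauge theories}, Comm. Math. Phys.
\textbf{220} (2001), 231--261; arXiv:hep-th/9907165.

\bibitem{gluing} V. Mu\~noz, \emph{Gluing formulae for Donaldson invariants for
connected sums along surfaces}, Asian J. Math. \textbf{1} (1997), 785--800;
arXiv:dg-ga/9702002.

\bibitem{ring} V. Mu\~noz, \emph{Ring structure of the Floer cohomology of
$\Y$}, Topology \textbf{38} (1999), 517--528; arXiv:dg-ga/9710029.

\bibitem{quantum} V. Mu\~noz, \emph{Quantum cohomology of the moduli space of
stable bundles over a Riemann surface}, Duke Math. J. \textbf{98} (1999),
525--540; arXiv:alg-geom/9711030.

\bibitem{ST} B. Siebert and G. Tian, \emph{Recursive relations for the
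cohomology ring of moduli spaces of stable bundles}, Turkish J. Math.
\textbf{19} (1995), 131--144; arXiv:alg-geom/9410019.

\end{thebibliography}

\end{document}
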